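# Isomorphic powers of linear orders: a solution of two problems of Sierpiński

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1958 Sierpiński asked whether two linear orders can have isomorphic squares but non-isomorphic cubes, and whether they can have isomorphic cubes but non-isomorphic squares. We show that both answers are yes. More generally, the sets $\{n : X^n\cong Y^n\}$ are exactly the Arf submonoids of $\mathbb N$. We also determine which one-generated semigroups can be represented by linear orders.

## 1. Introduction

We work in ZFC, and $\mathbb N$ contains $0$. "Order" means linear order, nonempty unless stated otherwise. The product $AB$ is ordered lexicographically, so it is obtained by replacing each point of $A$ by a copy of $B$. We put $X^0=1$ and
$$S(X,Y)=\{n\in\mathbb N : X^n\cong Y^n\}.$$
Sierpiński [7, p. 232] asked:

* **(P1)** Are there orders with $X^2\cong Y^2$ but $X^3\not\cong Y^3$?
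* **(P2)** Are there orders with $X^3\cong Y^3$ but $X^2\not\cong Y^2$?

### Previous results

Davis and Sierpiński [1] gave non-isomorphic orders with isomorphic squares. In all their examples $X^n\cong Y^n$ for every $n\ge2$.

Problems (P1) and (P2) are two of five questions on products in [7], and Ervin settled the other three [2, 3]. In particular, he proved that $X^n\cong X$ for some $n>1$ implies $X^2\cong X$. Hence no nontrivial finite cyclic group embeds in the semigroup of order types, which rules out the usual way of solving problems like (P1) and (P2) in other classes of structures.

Ervin [3] records (P1) and (P2) as open (his Q4 and Q3), together with the general question of which semigroups embed in the semigroup of order types. To my knowledge, the only sets previously known to have the form $S(X,Y)$ are $\{0\}$, $\mathbb N$ and $\mathbb N\setminus\{1\}$.

### New results

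A set $S\subseteq\mathbb N$ is an *Arf monoid* if $0\in S$ and
$$a+b-c\in S\quad\text{whenever } a,b,c\in S \text{ and } c\le a,\ c\le b.$$
We do not require $S$ to be cofinite.

**Theorem A.** *A set $S\subseteq\mathbb N$ equals $S(X,Y)$ for some linear orders $X,Y$ if and only if it is an Arf monoid.*

The cases $S=2\mathbb N$ and $S=3\mathbb N$ solve (P1) and (P2). As a further example, the second and fifth powers can agree while the cubes differ. The Arf condition is necessary in every monoid. Thus the implications among the equations $x^n=y^n$ that hold for order types are exactly those that hold in all monoids.

The two original problems also have small explicit solutions.

**Theorem B.**

1. *There is an order $X$ of cardinality $2^{\aleph_0}$ with $S(X,\omega X)=2\mathbb N$.*
2. *There is a countable order $X$ with $X^2\not\cong X^3\cong X^4$. Hence $X$ and $Y=X^2$ are a countable solution of (P2).*

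**Theorem C.** *For every $k\ge1$ there is an order $X$ with $X^k\not\cong X^{k+1}\cong X^{k+2}$. Consequently, a one-generated semigroup embeds in the semigroup of order types if and only if it is infinite or has period $1$.*

The "only if" in Theorem C is Ervin's theorem. We also show that every semidirect product $\mathbb Z^r\rtimes\mathbb N_{>0}$ embeds in the semigroup of order types (Section 5).

### Method and credit

The starting point is a device of McPhee, Mitchell and Quick [6, §§3 and 5]. They replace the points of a dense order by recognisable, pairwise non-isomorphic blocks, so that every isomorphism must preserve a prescribed labelling, and they pass between an order and its labelled quotient. We use labels in an abelian group, and choose the blocks so that multiplying orders performs arithmetic on the labels.

From Ervin [2, 3] we take the use of tail-equivalence classes of sequences, and the idea of matching multiplication on the left with multiplication on the right. The main new ingredients are Lemma 2.2 and the couplings of Section 4.

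We use two classical theorems, both stated in [2, §2].

* **Lindenbaum.** If $A$ is isomorphic to an initial segment of $B$, and $B$ to a final segment of $A$, then $A\cong B$.
* **Skolem.** Two countable dense orders without endpoints, coloured by the same finite set of colours with every colour dense, are isomorphic as coloured orders.

## 2. Two rigidity lemmas

Let $\kappa$ be an infinite regular cardinal. An order is *$\kappa$-like* if it has size $\kappa$ and each point has fewer than $\kappa$ predecessors. Such an order has no greatest point, its nonempty final segments have size $\kappa$, and its subsets of size less than $\kappa$ are bounded above. If $|A|<\kappa$, then $\kappa A$ is $\kappa$-like.

**Lemma 2.1.** *Let $f:\sum_{z\in Z}A_z\to\sum_{z\in Z'}A'_z$ be an isomorphism of ordered sums. Suppose that either*

*(a) all the summands are $\kappa$-like, for one fixed $\kappa$; or*

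*(b) $Z$ and $Z'$ are dense and all the summands are well-ordered.*

*Then $f$ maps summands onto summands, and so induces an isomorphism $Z\to Z'$.*

*Proof.* Points $x<y$ lie in the same summand exactly when $[x,y]$ has size less than $\kappa$ in case (a), and exactly when $[x,y]$ is well-ordered in case (b). ∎

Let $L$ be $\kappa$-like. Let $U=U(L)$ be the set of sequences $(u_0,u_1,\dots)$ in $L$ that are not eventually periodic, ordered lexicographically. Concatenation gives $LU\cong U$. Since $L$ has no greatest point, $U$ is dense and has no greatest point. Hence $ZU$ is dense for every order $Z$.

Write $u=^*u'$ if $u_i=u'_i$ for all large $i$. For $z\in Z$ and $s\in L^k$, the *cone* $C(z,s)$ *of level $k$* is the convex set $\{(z,u)\in ZU: u\text{ extends }s\}$.

**Lemma 2.2.** *Let $f:ZU\to Z'U$ be an isomorphism such that $u=^*u'$ whenever $f(z,u)=(z',u')$. Then, for every $k\ge0$, $f$ maps cones of level $k$ onto cones of level $k$. It therefore induces isomorphisms $ZL^k\to Z'L^k$ that commute with truncation.*

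*Proof.* Call a cone $C$ *compressed* if $f$ maps some nonempty final segment of $C$ into a cone $D$ of the same level, with image bounded above in $D$. We show that no cone is compressed.

Suppose $C=C(z,s)$, of level $k$, is compressed into $D=C(z',s')$. On the given final segment, the letter of index $k$ in $f(x)$ is a non-decreasing function of $x$ with fewer than $\kappa$ values. Every subset of $C$ of size less than $\kappa$ is bounded above in $C$. So this function has a constant value $b$ on a nonempty final segment of $C$.

Thus $f$ maps $C(z,sa)$ into $C(z',s'b)$ for all sufficiently large $a\in L$. Each such cone is compressed, since its image lies below that of $C(z,sa')$ for $a'>a$. Choose such an $a$ that is different from $b$ and greater than every letter of $s$.

Repeating this step produces an eventually strictly increasing sequence $u$, so $u\in U$. If $f(z,u)=(z',u')$, then $u_i\ne u'_i$ for all $i\ge k$. This contradicts the hypothesis.

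Now suppose that $x<y$ lie in different cones of level $k$. If $f(x)$ and $f(y)$ lay in the same cone of level $k$, the cone containing $x$ would be compressed. So they do not. The same argument applies to $f^{-1}$, which proves the lemma. ∎

## 3. The explicit examples

### Proof of Theorem B(1)

Let $U=U(\omega)$. For $u\in U$, let $J(u)$ be the countable set of sequences $v$ of natural numbers with $v=^*u$. Order $J(u)$ by comparing two sequences at the *last* place where they differ. For any $a\in\omega$, the map $(v,b)\mapsto bv$ is an isomorphism $J(u)\,\omega\to J(au)$. Put
$$X=\sum_{u\in U}\omega_1J(u),\qquad Y=\omega X.$$
Then $|X|=2^{\aleph_0}$, and
$$\omega X\omega\cong\sum_{(a,u)\in\omega U}\omega_1J(au)\cong X.$$
Hence $Y^2=(\omega X\omega)X\cong X^2$. It follows that $Y^n\cong X^n$ for even $n$, and $Y^n\cong\omega X^n$ for odd $n$.

We claim that $\omega_1J(u)\cong\omega_1J(u')$ implies $u=^*u'$. Write $u=u_0w$ and $u'=u'_0w'$, and view the isomorphism as a map $(\omega_1J(w))\omega\to(\omega_1J(w'))\omega$. By Lemma 2.1(a) and the rigidity of $\omega$, it preserves the coordinate $v_0$ and induces an isomorphism $\omega_1J(w)\to\omega_1J(w')$. Repeating, we see that it preserves every coordinate $v_i$. So the sets $J(u)$ and $J(u')$ meet, and $u=^*u'$.

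Now let $A,B$ be any orders with $AX\cong BX$. The summands $\omega_1J(u)$ are $\omega_1$-like. By Lemma 2.1(a) and the claim, we obtain an isomorphism $AU\to BU$ satisfying the hypothesis of Lemma 2.2. Hence $A\cong B$.

So $X$ can be cancelled on the right. Since $\omega\not\cong1$, we conclude that $\omega X^n\not\cong X^n$ for all $n$. ∎

### Proof of Theorem B(2)

For a finite family $\mathcal I$ of countable orders, let $\operatorname{Sh}(\mathcal I)$ be its *shuffle*: a sum over $\mathbb Q$ of members of $\mathcal I$, each occurring densely. It is well defined by Skolem's theorem. We need the following instance of the left absorption studied in [4].

> **(S)** Let $W=P+\operatorname{Sh}(\mathcal I)+Q$, where $P$, $Q$ and $Q+P$ belong to $\mathcal I$. If $C$ is countable and has a greatest point but no least point, then $CW\cong\operatorname{Sh}(\mathcal I)+Q$.

To see this, merge each adjacent pair $Q+P$ in $CW$ into one summand and remove the final $Q$. Skolem's theorem applies to what remains.

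Let $A=\omega^*$ be the reverse of $\omega$, and put
$$\sigma=\operatorname{Sh}(1,\ 1+A,\ A+A),\qquad X=A+\sigma+1.$$
Skolem's theorem gives
$$AX=\cdots+\sigma+(1+A)+\sigma+1\cong\sigma+1,$$
$$(A+A)X\cong\sigma+1+\sigma+1\cong AX.$$
Therefore
$$X^2\cong AX+\tau+X,\qquad\text{where }\tau=\operatorname{Sh}(X,\ X+AX,\ AX).$$
Apply (S) to $W=X^2$, with $C=X$ and with $C=X^2$. This gives $X^3\cong\tau+X\cong X^4$.

The order $X^2$ has an initial segment isomorphic to $\sigma$. The maximal scattered convex subsets of $\sigma$ are its summands, and none has type $A$. On the other hand, every nonempty initial segment of $\tau+X$ contains a whole summand $X$ of $\tau$. The initial copy of $A$ in that summand is a maximal scattered convex subset. So $X^2\not\cong X^3$.

For $Y=X^2$ we get $Y^2\cong X^3\not\cong X^2$ and $Y^3=X^6\cong X^3$. ∎

## 4. Couplings

Let $G$ be an abelian group. A *$G$-order* is an order $A$ with an arbitrary function $\deg:A\to G$. An ordinary order is regarded as a $G$-order with all degrees $0$, and is then called *plain*. We use the following notation.

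* $A[g]$ is $A$ with $g$ added to every degree.
* In a product, $\deg(a,b)=\deg a+\deg b$. Thus $AB=\sum_{a\in A}B[\deg a]$, and a shift $[g]$ can be moved from any factor to any other.
* For a subgroup $K\le G$, a *$K$-isomorphism* is an order isomorphism preserving degrees modulo $K$. We write $A\cong_KB$ if one exists. For $G$-orders, $\cong$ means $\cong_{\{0\}}$.

Note that $A[g]\cong_KA[h]$ if and only if $A[g-h]\cong_KA$.

**Definition.** Let $G=\mathbb Z^r$, and let $G_m=\mathbb Z^m\times\{0\}$ for $0\le m\le r$. A *coupling* over $G$ consists of plain orders $J_g$ $(g\in G)$ and a $G$-order $T$ such that, with $L=J_0T$:

* **(C1)** $J_gT\cong L[g]$ for all $g\in G$.
* **(C2)** If $P$ is plain, $0\le m\le r$ and $PL[g]\cong_{G_m}PL$, then $g\in G_m$.

A coupling remains a coupling if $T$ is shifted, or if all the $J_g$ are multiplied on the left by one fixed plain order.

Given a coupling and a $G$-order $A$, define the plain order
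$$\langle A\rangle=\sum_{a\in A}J_{\deg a}.$$
This replaces each label by a block. By (C1), multiplication by $T$ turns the blocks back into labels:
$$\langle A\rangle T\cong AL. \tag{1}$$

**Proposition 4.1.** *For every $r\ge0$ there is a coupling over $\mathbb Z^r$.*

*Proof.* For $r=0$ take one-point orders. Given a coupling over $G=\mathbb Z^r$, we construct one over $G'=G\oplus\mathbb Ze$.

**Step 1: preparing $L$.** Shift $T$ so that it has a point of degree $0$, and write $L^\circ=J_0T$. Choose infinite regular cardinals $\lambda,\kappa$ with $|L^\circ|<\lambda<\kappa$, and replace each $J_g$ by the lexicographic product $\kappa\lambda J_g$. Now $L=\kappa\lambda L^\circ$ is $\kappa$-like. Call the first coordinate of $a\in L$ its *mark*. We record the following property.

> **(M)** Every automorphism $\theta$ of the underlying order of $L$ preserves marks. Moreover, if $m\le r$ and $h\in G\setminus G_m$, then for every $\alpha<\kappa$ there is $a\in L$ of mark $\alpha$ with $h+\deg a-\deg\theta(a)\notin G_m$.

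Indeed, by Lemma 2.1(a), $\theta$ permutes the $\lambda$-like summands $\lambda L^\circ$. The induced automorphism of $\kappa$ is the identity. If the second assertion failed for some $\alpha$, then $\theta$ would restrict to a $G_m$-isomorphism $\lambda L^\circ[h]\to\lambda L^\circ$, contrary to (C2).

**Step 2: right-infinite sequences.** Let $U=U(L)$. Write $u\sim u'$ if $u=sw$ and $u'=s'w$ for some finite words $s,s'$ and some $w\in U$. For a finite word $s$, put $d(s)=\sum_i(\deg s_i-e)$.

Choose a representative of each $\sim$-class. If $u=sw$ and the representative of its class is $tw$, put $\delta(u)=d(s)-d(t)$. This is well defined. Since the sequences are not eventually periodic, any two choices of $(s,t)$ differ by appending the same word to both entries. We have
$$\delta(au)=\delta(u)+\deg a-e\qquad(a\in L,\ u\in U). \tag{2}$$
If $u=sw$ and $u'=s'w$, then $\delta(u)-\delta(u')=d(s)-d(s')$, whose $e$-coordinate is $|s'|-|s|$. Hence, if $u\sim u'$ and $\delta(u)-\delta(u')\in G$, then
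$$u=^*u'\quad\text{and}\quad\delta(u)-\delta(u')=\sum_{i\ge0}(\deg u_i-\deg u'_i). \tag{3}$$

Choose nonzero ordinals $\rho(u)$ such that $\rho(u)=\rho(u')$ exactly when $u\sim u'$. Let
$$W=\sum_{u\in U}\rho(u),$$
where every point in the summand indexed by $u$ has degree $\delta(u)$. By (2), concatenation gives
$$LW\cong W[e]. \tag{4}$$

**Step 3: left-infinite sequences.** Choose points $b_i\in L$ $(i\in\mathbb Z)$ of degree $0$ with pairwise distinct marks. For $n\in\mathbb Z$, let $V_n$ be the set of sequences $v=(v_i)_{i<n}$ in $L$, indexed by the integers below $n$, with $v_i=b_i$ for all but finitely many $i$. Compare two such sequences at the least index where they differ, and put $\deg v=\sum_i\deg v_i$.

Appending a letter identifies $V_nL$ with $V_{n+1}$. So (4) gives $V_{n+1}W\cong V_nW[e]$, and hence $V_nW\cong V_0W[ne]$ for all $n\in\mathbb Z$.

Define
$$T'=TW,\qquad J'_{g+ne}=\langle V_{n-1}[g]\rangle\qquad(g\in G,\ n\in\mathbb Z).$$
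By (1),
$$J'_{g+ne}T'\cong V_{n-1}LW[g]\cong V_nW[g]\cong V_0W[g+ne].$$
This proves (C1), with $J'_0T'\cong V_0W$.

**Step 4: proof of (C2).** The case $m=r+1$ is trivial. Let $K=G_m$ with $m\le r$, let $P$ be plain, and suppose that
$$PV_nW[g]\cong_KPV_0W,\qquad g\in G.$$
We must show that $n=0$ and $g\in K$.

By Lemma 2.1(b), the isomorphism induces an order isomorphism $f:PV_nU\to PV_0U$. If $f(p,v,u)=(p',v',u')$, then $\rho(u)=\rho(u')$ and
$$g+\deg v+\delta(u)-\deg v'-\delta(u')\in K.$$
Since $K\subseteq G$, statement (3) applies. It gives $u=^*u'$ and
$$g+\deg v-\deg v'+\sum_{i\ge0}(\deg u_i-\deg u'_i)\in K. \tag{5}$$

By Lemma 2.2, $f$ induces order isomorphisms
$$f_k:PV_{n+k}\to PV_k$$
for all $k\ge0$. Since $PV_j=(PV_{j-1})L$, repeated use of Lemma 2.1(a) gives such isomorphisms for all $k<0$ as well. All these maps commute with truncation. Thus for each $x\in PV_{n+k}$ there is an order automorphism $\theta_x$ of $L$ with
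$$f_{k+1}(x,a)=(f_k(x),\theta_x(a))\qquad(a\in L).$$

Fix $(p,v)\in PV_n$ and let $f_0(p,v)=(p',v')$. By (M), the letters $v_{n+k}$ and $v'_k$ have the same mark for all $k<0$. For sufficiently negative $k$ these letters are $b_{n+k}$ and $b_k$. Therefore $n=0$.

For $x\in PV_k$ put $h(x)=g+\deg x-\deg f_k(x)$. Then
$$h(x,a)=h(x)+\deg a-\deg\theta_x(a).$$
Truncate $(p,v)$ and $(p',v')$ so far to the left that only letters $b_i$ remain. This gives a point $x$ with $h(x)=g$.

Suppose $g\notin K$. By (M), we can extend $x$ one letter at a time, using the marks $0,1,2,\dots$ in turn, so that $h$ always stays outside $K$. The resulting sequence is not eventually periodic, so it defines a point of $PV_0U$. At every sufficiently long truncation of this point, $h$ equals the expression in (5) for this point, which lies in $K$. This contradiction proves that $g\in K$. ∎

## 5. A representation theorem

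Let $G$ be a free abelian group of finite rank, $\varphi$ an endomorphism of $G$, and $H$ a subgroup. Put
$$H_n=H+\varphi H+\dots+\varphi^{n-1}H,\qquad K_n=\{g\in G:\varphi^ng\in H_n\},$$
with $H_0=K_0=0$. Call $(G,\varphi,H)$ *admissible* if every $G/K_n$ is torsion-free.

**Theorem 5.1.** *If $(G,\varphi,H)$ is admissible, there are orders $X_c$ $(c\in G)$ such that, for $n,n'\ge1$,*
$$X_{c_1}\cdots X_{c_n}\cong X_{c'_1}\cdots X_{c'_{n'}}
\iff n=n'\ \text{ and }\ \sum_{i=1}^n\varphi^{n-i}(c_i-c'_i)\in H_n.$$

*Proof.* Since $\varphi H_n\subseteq H_{n+1}$, the subgroups $K_n$ form an increasing chain. By admissibility they are direct summands of $G$. We may therefore identify $G$ with $\mathbb Z^r$ so that every $K_n$ is one of the subgroups $G_m$.

Take a coupling over $G$. Choose an uncountable regular $\kappa>|L|$ and multiply all the $J_g$ on the left by $\kappa$. Now $L$ and all the $J_g$ are $\kappa$-like, and $|T|<\kappa$.

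If $J_g\cong J_h$, then $L[g]\cong L[h]$ by (C1), so $g=h$ by (C2). Lemma 2.1(a) therefore gives, for all $G$-orders $A,B$,
$$\langle A\rangle\cong\langle B\rangle\iff A\cong B. \tag{6}$$

**The orders.** Give $H$ the lexicographic order inherited from $\mathbb Z^r$. Let $E=\kappa H$, with $\deg(\alpha,h)=h$. Then $E$ is $\kappa$-like, and translation shows that $E[h]\cong E$ for $h\in H$.

For a $G$-order $A$, let $A^{(i)}$ be the same order with degree function $\varphi^i\circ\deg$. Define
$$X_c=\langle T^{(1)}E[c]\rangle.$$
Applying $\varphi$ to the degrees in (1) gives $\langle A\rangle T^{(1)}\cong A^{(1)}L^{(1)}$. Also $P\langle B\rangle\cong\langle PB\rangle$ for plain $P$. Hence
$$\langle A\rangle X_c\cong\langle A^{(1)}L^{(1)}E[c]\rangle.$$
By induction on $n$,
$$X_{c_1}\cdots X_{c_n}\cong\Big\langle Z_n\Big[\sum_i\varphi^{n-i}c_i\Big]\Big\rangle,$$
where $Z_1=T^{(1)}E$ and $Z_{n+1}=Z_n^{(1)}L^{(1)}E$. Explicitly,
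$$Z_n=T^{(n)}\,E^{(n-1)}\,L^{(n-1)}\,E^{(n-2)}\cdots L^{(1)}\,E^{(0)}.$$

Suppose that $n<n'$ and that $Z_n,Z_{n'}$ have isomorphic underlying orders. Removing $2n-1$ factors on the right by Lemma 2.1(a) makes $T$ isomorphic to an order of size $\kappa$, which is impossible. By (6), it remains to prove that
$$Z_n[c]\cong Z_n\iff c\in H_n. \tag{7}$$
The implication from right to left holds because $E^{(i)}[\varphi^ih]\cong E^{(i)}$ for $h\in H$.

**Cancellation.** For the converse we prove three rules, for all $i\ge0$ and all $G$-orders $A,B$.

*(i) If $L^{(i)}[x]\cong_{H_i}L^{(i)}$, then $x\in H_i$.*

Let $\theta$ be such an isomorphism. In terms of the original degrees of $L$,
$$x+\varphi^i(\deg a-\deg\theta(a))\in H_i\qquad\text{for all }a\in L.$$
Fix $a_0\in L$ and put $g=\deg\theta(a_0)-\deg a_0$. Then $x\equiv\varphi^ig\pmod{H_i}$, and so $g+\deg a-\deg\theta(a)\in K_i$ for all $a$. Thus $L[g]\cong_{K_i}L$. By (C2), $g\in K_i$, and therefore $x\in H_i$.

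*(ii) If $AL^{(i)}\cong_{H_i}BL^{(i)}$, then $A\cong_{H_i}B$.*

Lemma 2.1(a) gives an order isomorphism $f:A\to B$ with $L^{(i)}[\deg a]\cong_{H_i}L^{(i)}[\deg f(a)]$ for all $a$. Now apply (i).

*(iii) If $AE^{(i)}\cong_{H_i}BE^{(i)}$, then $A\cong_{H_{i+1}}B$.*

Lemma 2.1(a) gives an order isomorphism $A\to B$. All degrees in $E^{(i)}$ lie in $\varphi^iH$, so this map preserves degrees modulo $H_i+\varphi^iH=H_{i+1}$.

Now suppose $Z_n[c]\cong Z_n$, and place the shift on the first factor. Applying (iii) and (ii) alternately removes the other factors from the right, leaving $T^{(n)}[c]\cong_{H_n}T^{(n)}$. Multiplying on the left by $J_0$ gives $L^{(n)}[c]\cong_{H_n}L^{(n)}$. By (i), $c\in H_n$. This proves (7). ∎

When $H=0$, every $\varphi$ is admissible, because $K_n=\ker\varphi^n$. So for every endomorphism $\varphi$ of $\mathbb Z^r$, the semigroup $\mathbb Z^r\times\mathbb N_{>0}$ with product
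$$(c,n)(c',n')=(\varphi^{n'}c+c',\,n+n')$$
embeds in the semigroup of order types.

## 6. Proof of Theorem A

**Necessity.** Clearly $0\in S(X,Y)$. If $a,b,c\in S(X,Y)$ with $c\le a$ and $c\le b$, then
$$X^{a+b-c}\cong X^aX^{b-c}\cong Y^{a-c}Y^cX^{b-c}\cong Y^{a-c}X^b\cong Y^{a+b-c}.$$

**Sufficiency.** For a word $z=z_0\cdots z_N$, let
$$\operatorname{Per}(z)=\{n\in\mathbb N: z_{i+n}=z_i\text{ whenever }0\le i\le N-n\}.$$
This set contains $0$ and every $n>N$. The induction in the next lemma is in the spirit of the recursive description of period sets in [5].

**Lemma 6.1.** *If $S$ is an Arf monoid and $N\in\mathbb N\setminus S$, there is a binary word $z=z_0\cdots z_N$ with $S\subseteq\operatorname{Per}(z)$ and $N\notin\operatorname{Per}(z)$.*

*Proof.* Use induction on $N$. If $S$ has no element in $[1,N]$, take $z=10\cdots0$.

Otherwise let $p<N$ be the least positive element of $S$, and put $S'=\{s-p:s\in S,\ s>0\}$. It is immediate from the definition that $S'$ is an Arf monoid. It contains $p$, since $2p\in S$, and it does not contain $N-p$.

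By induction there is a word $z_0\cdots z_{N-p}$ with $z_0\ne z_{N-p}$ that has every element of $S'$ as a period. In particular it has period $p$, so it extends to a word $z_0\cdots z_N$ with period $p$. (If it has fewer than $p$ letters, first pad it to length $p$.)

For positive $s\in S$ and $0\le i\le N-s$, we have $z_{i+s}=z_{i+s-p}=z_i$. Finally, $z_N=z_{N-p}\ne z_0$. ∎

Call a subset of $\mathbb N$ *linear* if it has the form
$$\{n:\varphi^nz-z\in H_n\}$$
for some admissible $(G,\varphi,H)$ and some $z\in G$. By Theorem 5.1 this set equals $S(X_{\varphi z-z},X_0)$, since the sum there telescopes. Taking direct sums shows that finite intersections of linear sets are linear. We need two families of examples.

* **The set $d\mathbb N$ is linear for $d\ge1$.** Let $\varphi$ permute the basis of $\mathbb Z^d$ cyclically, let $H=0$, and let $z$ be a basis vector.

* **The set $\operatorname{Per}(z)$ is linear for every binary word $z=z_0\cdots z_N$.** Regard $z$ as an element of $G=\mathbb Z^{N+1}$. Let $\varphi(g_0,\dots,g_N)=(g_1,\dots,g_N,0)$, and let $H$ be generated by the last basis vector. Then
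$$H_n=\{g:g_i=0\text{ for }0\le i\le N-n\},\qquad K_n=\{g:g_i=0\text{ for }n\le i\le N\}.$$
So the triple is admissible, and $\varphi^nz-z\in H_n$ exactly when $n\in\operatorname{Per}(z)$.

Let $S$ be an Arf monoid. If $S=\{0\}$, take $X=1$ and $Y=2$. Otherwise let $d=\gcd S$. Taking $c=0$ in the Arf condition shows that $S$ is closed under addition, so $d\mathbb N\setminus S$ is finite. For each $N$ in this finite set, let $z^N$ be a word given by Lemma 6.1. Then
$$S=d\mathbb N\cap\bigcap_{N\in d\mathbb N\setminus S}\operatorname{Per}(z^N).$$
Thus $S$ is linear, and so has the form $S(X,Y)$. ∎

## 7. Proof of Theorem C

We begin with a standard consequence of Lindenbaum's theorem.

**Lemma 7.1.** *If $A$ has both endpoints and $AW$ is isomorphic to a convex subset of $W$, then $AW\cong W$.*

*Proof.* Write $W\cong P+AW+Q$, with $P,Q$ possibly empty. Up to isomorphism, $W$ is an initial segment of $AW+Q$, which is a final segment of $W$. So $W\cong AW+Q$. Now $AW$ is an initial segment of $W$, and $W$ is a final segment of $AW$. So $AW\cong W$. ∎

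Fix $k\ge1$. Let $B_0=1$. For $1\le i\le k+1$, let $B_i=\omega\,\omega_i+1$, that is, $\omega$ copies of $\omega_i$ followed by one point. For a possibly empty order $Z$, put
$$F(Z)=1+\omega^*B_{k+1}+\sum_{i=1}^kB_iZB_{i-1}+ZZB_k+1.$$
Represent the points of $F(Z)$ as tuples tagged by their summand. Then $F$ preserves inclusions of orders and increasing unions. Hence $X=\bigcup_nF^n(\varnothing)$ satisfies $X=F(X)$. It has both endpoints.

**The powers stabilise.** We show that $B_iX^i\cong X^i$ for $0\le i\le k$. This is trivial for $i=0$. For $i\ge1$, the order $X^i=XX^{i-1}$ has a convex subset
$$B_iXB_{i-1}X^{i-1}\cong B_iX^i,$$
by induction, and Lemma 7.1 applies.

Similarly, $X^{k+1}$ has a convex subset $XXB_kX^k\cong XX^{k+1}$. Lemma 7.1 gives $X^{k+2}\cong X^{k+1}$.

**They do not stabilise earlier.** Give a point of an order *colour* $i$, for $1\le i\le k+1$, if its set of predecessors has cofinality $\omega_i$. Give all other points colour $0$. We write $0$ also for the least point of an order. Colours are invariant under isomorphism, and obey the following rules.

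* If $W$ has both endpoints, then $(z,0)\in ZW$ has the colour of $z$, and $(z,w)$ has the colour of $w$ when $w\ne0$.
* Colours in $X=F(X)$ can be computed within each summand, since every summand has a greatest point.
* For $i\ge1$, the well-order $B_i$ has only colours at most $i$. Its greatest point has colour $0$, and the points of colour $i$ are cofinal below that point.

Let $Z_{\ge j}$ be the suborder of points of colour at least $j$, with these colours retained as labels. Call a point of $Z$ *$j$-good* if there is a least point of $Z_{\ge j}$ strictly above it.

*Claim. For $1\le j\le k$, every point $x\in X$ of colour greater than $j$ is $j$-good.*

Use induction on the least $n$ with $x\in F^n(\varnothing)$. The point $x$ lies in a summand whose last factor is some $B_l$.

If $l\ge j$, then the last coordinate of $x$ is not the greatest point of $B_l$, since $x$ has nonzero colour. So the required next point exists within the same copy of $B_l$.

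If $l<j$, the summand is $B_{l+1}XB_l$. Neither outer factor has a point of colour greater than $j$. Hence $x=(b,y,0)$, where $y$ has colour greater than $j$ and appears at an earlier stage. By induction there is a least point $y'\in X_{\ge j}$ above $y$. Since $B_l$ has no point of colour at least $j$, the required point is $(b,y',0)$. This proves the claim.

The least point of $X$ is not $j$-good, because it is followed by $\omega^*B_{k+1}$. So, for any order $Z$ and $1\le j\le k$, the points of $(ZX)_{\ge j}$ that have colour greater than $j$ and no immediate successor in $(ZX)_{\ge j}$ are exactly the points $(z,0)$ with $z\in Z_{\ge j+1}$. Thus, as labelled orders,
$$(ZX)_{\ge j}\cong(Z'X)_{\ge j}\quad\Longrightarrow\quad Z_{\ge j+1}\cong Z'_{\ge j+1}.$$

If $X^k\cong X^{k+1}$, applying this for $j=1,\dots,k$ gives $1_{\ge k+1}\cong X_{\ge k+1}$. The first order is empty and the second is not. Hence $X^k\not\cong X^{k+1}$.

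The order type of $X$ therefore generates the semigroup of index $k+1$ and period $1$. The orders $1$ and $2$ generate the trivial and the infinite one-generated semigroup, respectively. A one-generated semigroup of period $p>1$ contains an element $x$ with $x^{p+1}=x\ne x^2$, which Ervin's theorem [2] excludes for order types. ∎

**A remaining question.** Our solutions of (P1) are uncountable. We do not know whether (P1) has a countable solution, or which Arf monoids arise from pairs of countable orders.

## References

1. A. C. Davis and W. Sierpiński, *Sur les types d'ordre distincts dont les carrés sont égaux*, C. R. Acad. Sci. Paris 235 (1952).
2. G. Ervin, *Every linear order isomorphic to its cube is isomorphic to its square*, Adv. Math. 313 (2017), 237–281; arXiv:1609.07872.
3. G. Ervin, *Distinct orders dividing each other on both sides*, arXiv:1810.10913.
4. G. Ervin and E. Gu, *Left absorption in products of countable orders*, Order; preprint at its.caltech.edu/~gervin/convexselfsim.pdf.
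5. L. J. Guibas and A. M. Odlyzko, *Periods in strings*, J. Combin. Theory Ser. A 30 (1981), 19–42.
6. J. D. McPhee, J. D. Mitchell and M. Quick, *Automorphism groups of linearly ordered structures and endomorphisms of the ordered set $(\mathbb Q,\le)$ of rational numbers*, arXiv:1607.03655.
7. W. Sierpiński, *Cardinal and Ordinal Numbers*, PWN, Warsaw, 1958.
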